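\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LR}{\operatorname{LR}}
\newcommand{\Horn}{\operatorname{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\band}[1]{\langle #1\rangle}

\begin{document}

\title[Asymptotic Saturation of Kronecker Coefficients]{The Threshold for Asymptotic Saturation of Kronecker Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

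\begin{abstract}
We determine how large $n$ must be for the triples of partitions
of $n$ with nonzero Kronecker coefficient to fill out, after normalization,
the Kronecker polytope of format $d_{1}\times d_{2}\times d_{3}$.
Spectrum estimation shows that $n\gg\max d_{k}^{2}$ is sufficient.
We prove that the necessary and sufficient condition is $n\gg\sqrt{d_{1}d_{2}d_{3}}$,
uniformly over all formats. In particular, if some multiple of a triple
of partitions of $n$ has a nonzero Kronecker coefficient, and the
product of the three lengths is $o(n^{2})$, then a nonzero coefficient
is obtained by deleting $o(n)$ boxes. For partitions of unrestricted
length, we characterize positivity up to $o(n)$ boxes in terms of
the inequalities of Klyachko and Horn.
\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda,\mu,\nu$ be partitions of the same integer $n$. The
Kronecker coefficient $g(\lambda,\mu,\nu)$ is the dimension of the
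space of invariants in the tensor product of the corresponding irreducible
representations of the symmetric group $S_{n}$. We call $(\lambda,\mu,\nu)$
a \emph{Kronecker triple} of size $n$ if $g(\lambda,\mu,\nu)>0$,
and we say that it has \emph{format} $d=(d_{1},d_{2},d_{3})$ if the
lengths $\ell(\lambda),\ell(\mu),\ell(\nu)$ are at most $d_{1},d_{2},d_{3}$,
respectively. Recognizing Kronecker triples is NP-hard \cite{IMW}.
They also lack the saturation property of Littlewood-Richardson coefficients:
the inequality $g(N\lambda,N\mu,N\nu)>0$ does not imply $g(\lambda,\mu,\nu)>0$.

In a fixed format, the asymptotic picture is much simpler. A unit
vector in $\mathbb{C}^{d_{1}}\otimes\mathbb{C}^{d_{2}}\otimes\mathbb{C}^{d_{3}}$
has three marginals, which are positive semidefinite matrices of trace
one. The triples of spectra of these marginals form the \emph{Kronecker
polytope} $\Delta(d)$, for which A. Klyachko \cite{Kly04} found
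a complete system of inequalities. It was shown in \cite{CM,Kly04,CHM}
that $\Delta(d)$ is the closure of the set of normalized Kronecker
triples of format $d$. More precisely, set
\[
h_{n}(d)=\max_{\ba\in\Delta(d)}\ \min_{\bk}\left\Vert \ba-\frac{\bk}{n}\right\Vert ,
\]
where $\bk$ runs over the Kronecker triples of size $n$ and format
$d$, and the norm is the $\ell^{1}$ norm. Then $h_{n}(d)\to0$ as
$n\to\infty$.

The polytope describes the Kronecker triples of a given size $n$
only when $h_{n}(d)$ is small. Since the number of rows of a partition
usually grows with its size, one needs to know how large $n$ must
be in terms of $d$. The known answers come from the spectrum estimation
theorem of M. Keyl and R. Werner \cite{KW}. In this way P. B\"urgisser,
M. Christandl and C. Ikenmeyer \cite{BCI} obtained approximations
within $\varepsilon$ in the format $(m,m,m^{2})$, with a stretching
factor of order $\varepsilon^{-2}m^{4}\log(m/\varepsilon)$. The sharpest
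general bound we know of,
\[
h_{n}(d)\le\frac{d_{1}+d_{2}+d_{3}}{\sqrt{n}},
\]
results from inserting an estimate of R. O'Donnell and J. Wright \cite{OW16}
into the argument of \cite{CHM}. It requires $n\gg\max d_{k}^{2}$,
and so does the Keyl-Werner measurement itself \cite{OW15}. In the
other direction, B\"urgisser and Ikenmeyer \cite{BI} showed that one
particular point of $\Delta(m,m,m)$, the triple of uniform distributions,
cannot be attained exactly when $n<m^{3/2}$.

We will determine the correct order of magnitude in every format.
Arrange that $d_{1}\le d_{2}\le d_{3}$. Nothing changes when $d_{3}$
is increased beyond $d_{1}d_{2}$, and $\Delta(1,1,1)$ is a point.
It is therefore enough to consider \emph{reduced} formats, namely
those for which $d_{1}\le d_{2}\le d_{3}$ and $2\le d_{3}\le d_{1}d_{2}$.

\begin{thm}
\label{thm:threshold}Let $d(j)$ be a sequence of reduced formats,
and let $n(j)$ be a sequence of positive integers. These two statements
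are equivalent:
\begin{enumerate}
\item $h_{n(j)}(d(j))\to0$ as $j\to\infty$.
\item $n(j)/\sqrt{d_{1}(j)d_{2}(j)d_{3}(j)}\to\infty$ as $j\to\infty$.
\end{enumerate}
\end{thm}
Thus the threshold is $m^{3/2}$ instead of $m^{2}$ in the format
$(m,m,m)$. It is $m^{2}$ instead of $m^{4}$ in the format $(m,m,m^{2})$,
and it is linear in $d_{3}$ when $d_{1}$ is bounded. The main implication
is $(2)\Rightarrow(1)$. It is deduced from Theorem \ref{thm:main},
which also has the following consequence for the saturation problem.

\begin{thm}
\label{thm:saturation}For every $\varepsilon>0$ there is a constant
$K$ with the following property. If $\lambda,\mu,\nu$ are partitions
of $n$, and $g(N\lambda,N\mu,N\nu)>0$ for some $N\ge1$, then a Kronecker
triple can be obtained by deleting at most
\[
\varepsilon n+K\sqrt{\ell(\lambda)\ell(\mu)\ell(\nu)}
\]
boxes from each of the three diagrams.
\end{thm}
The square root cannot be replaced by a quantity of smaller order,
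even when $N=2$. No assumption is made about the shapes of the diagrams
or about their position in the polytope. In this respect our results
differ from the recent positivity theorems for staircases \cite{OAI,Slo-Saxl}
and for representations of nearly maximal dimension \cite{Slo}, which
treat special shapes but need no deletions. We do not decide the positivity
of any individual coefficient. Moreover, one step in our proof uses
compactness, so we obtain no explicit value for $K$.

The proof uses a description of the polytope by vectors, and none
of its defining inequalities. A diagram which occupies a fixed proportion
of its bounding rectangle has essentially one scale. Triples of such
diagrams are approximated by inflating Kronecker triples of bounded
size. A general vector is split into blocks according to the scales
of its marginals, the blocks are approximated separately, and the
approximations are reassembled. The marginals of the blocks add up
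as noncommuting Hermitian matrices, so the reassembly is an instance
of Horn's problem. We need an integer solution of that problem with
an error of at most one box per row. This is supplied by an interpolation
theorem of H. Bercovici, W.S. Li and D. Timotin \cite{BLT}, together
with the saturation theorem of A. Knutson and T. Tao \cite{KT}.

Several ingredients have been used before for other purposes. S. Luo
and M. Sellke \cite{LS} studied Kronecker positivity up to a small
number of boxes for tensor squares of staircases. They combined the
semigroup property with transposition, as did Ikenmeyer and G. Panova
\cite{IP}. Horn's inequalities yield necessary conditions for Kronecker
positivity in the work of N. Ressayre \cite{Res} and of S. Morelli
\cite{Mor}, and the latter also splits a vector along eigenspaces
of a marginal. The ratio which we call the spread is, up to a logarithm,
the entanglement spread of P. Hayden and A. Winter \cite{HW}.

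Section 2 collects the facts we need about Kronecker triples and about
sums of Hermitian matrices. The splitting procedure is developed in
Section 3, and it is iterated in Section 4 to prove the upper estimates.
In Section 5 we remove the restriction on the lengths, and we obtain
a criterion for approximate positivity which applies to all triples
of partitions. Section 6 contains the lower estimate which completes
the proof of Theorem \ref{thm:threshold}, followed by an example.

\section{Kronecker Triples and Sums of Hermitian Matrices}

Denote by $\cD$ the set of sequences $\alpha_{1}\ge\alpha_{2}\ge\cdots\ge0$
of real numbers with finitely many nonzero terms. The number of these
terms is $\ell(\alpha)$, their sum is $|\alpha|$, and $\|\alpha-\beta\|=\sum_{i}|\alpha_{i}-\beta_{i}|$.
Partitions are the elements of $\cD$ with integer entries. We identify
them with their diagrams, so that $\|\lambda-\mu\|$ is the number
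of boxes in the symmetric difference. If $X$ is a positive semidefinite
matrix, $\Lambda(X)\in\cD$ is the list of its eigenvalues, followed
by zeros. We write $[r]=\{1,2,\dots,r\}$.

By a \emph{triple} we always mean $\ba=(\alpha^{(1)},\alpha^{(2)},\alpha^{(3)})\in\cD^{3}$
whose components have the same sum. This sum is the size $|\ba|$.
We set $\|\ba-\bb\|=\sum_{k}\|\alpha^{(k)}-\beta^{(k)}\|$ and
\[
\ell_{k}(\ba)=\ell(\alpha^{(k)}),\qquad w(\ba)=\sqrt{\ell_{1}(\ba)\ell_{2}(\ba)\ell_{3}(\ba)}.
\]
Let $\cK$ be the set of all Kronecker triples, including the zero
triple, and let $\be=((1),(1),(1))\in\cK$. The first marginal of
a vector $\psi\in\mathbb{C}^{d_{1}}\otimes\mathbb{C}^{d_{2}}\otimes\mathbb{C}^{d_{3}}$
is the matrix
\begin{equation}
\rho_{1}(\psi)_{ii'}=\sum_{j,l}\psi_{ijl}\overline{\psi_{i'jl}},\label{eq:marginal}
\end{equation}
and $\rho_{2}(\psi),\rho_{3}(\psi)$ are defined in the same way.
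Let $\cC$ be the set of all triples
\[
(\Lambda(\rho_{1}(\psi)),\Lambda(\rho_{2}(\psi)),\Lambda(\rho_{3}(\psi))),
\]
where the format and the norm of $\psi$ are arbitrary. A vector lies
in the tensor product of the ranges of its marginals. Hence each $\ba\in\cC$
can be realized with $d_{k}=\ell_{k}(\ba)$, and $\Delta(d)$ consists
of those $\ba\in\cC$ for which $|\ba|=1$ and $\ell_{k}(\ba)\le d_{k}$.
It also follows that each $\ell_{k}(\ba)$ is at most the product
of the other two, that is,
\begin{equation}
\ell_{k}(\ba)\le w(\ba),\qquad\ba\in\cC,\quad k=1,2,3.\label{eq:rank}
\end{equation}

The basic relations between $\cK$ and $\cC$ were established in
\cite{CM,Kly04,CHM}.

\begin{thm}
\label{thm:known}The sets $\cK$ and $\cC$ have the following properties.
\begin{enumerate}
\item $\cK$ is closed under addition, $\cC$ is a convex cone, and $\cK\subset\cC$.
\item If $\ba\in\cC$ is not zero, then $\ba/|\ba|$ is a limit of triples
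$\bk/|\bk|$, where $0\ne\bk\in\cK$ and $\ell_{k}(\bk)\le\ell_{k}(\ba)$
for $k=1,2,3$.
\end{enumerate}
\end{thm}
Our task is to estimate the quantity
\[
D(\ba)=\min\{\|\ba-\bk\|:\bk\in\cK,\ \ell_{k}(\bk)\le\ell_{k}(\ba)\text{ for }k=1,2,3\}.
\]
The choice $\bk=0$ shows that $D(\ba)\le3|\ba|$.

Transposing a diagram amounts to tensoring with the sign representation.
Therefore $\cK$ is invariant under the simultaneous transposition
of any two components. The cone $\cC$ has no such symmetry, and we
exploit it as follows.

\begin{lem}
\label{lem:inflate}Fix $\bk\in\cK$ and positive integers $m,p_{1},p_{2},p_{3}$,
and set $a_{k}=p_{1}p_{2}p_{3}/p_{k}$. Multiply the length of every
row of $\kappa^{(k)}$ by $mp_{k}$, and repeat every row $a_{k}$
times. The resulting triple, whose size is $mp_{1}p_{2}p_{3}|\bk|$,
belongs to $\cK$.
\end{lem}
\begin{proof}
Transpose the second and third components, multiply the triple by
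$p_{1}$, and transpose these components again. We remain in $\cK$
by Theorem \ref{thm:known}(1). The rows of the first component have
become $p_{1}$ times longer, while those of the other two have been
repeated $p_{1}$ times. Perform the analogous operations with $p_{2}$
and $p_{3}$, and finally multiply the triple by $m$.
\end{proof}
\begin{lem}
\label{lem:restrict}Let $\bk\in\cK$, and let $\sigma$ be a partition
contained in one of the components of $\bk$. There is a triple in
$\cK$ which has $\sigma$ in place of that component, and whose other
components are contained in the corresponding components of $\bk$.
\end{lem}
\begin{proof}
Say $\sigma\subset\kappa^{(1)}$. The representation labeled by $\kappa^{(1)}$
occurs in the tensor product of those labeled by $\kappa^{(2)}$ and
$\kappa^{(3)}$. Restrict to $S_{|\sigma|}$ and apply the branching
rule.
\end{proof}
We turn to sums of matrices. For $\alpha(1),\dots,\alpha(m)\in\cD$,
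let $\Horn(\alpha(1),\dots,\alpha(m))$ be the set of sequences $\Lambda(X_{1}+\cdots+X_{m})$,
where the $X_{s}$ are positive semidefinite matrices of any common
size with $\Lambda(X_{s})=\alpha(s)$. For partitions $\tau(1),\dots,\tau(m)$,
let $\LR(\tau(1),\dots,\tau(m))$ be the set of partitions whose Schur
function occurs in the product of the Schur functions of $\tau(1),\dots,\tau(m)$.
The next theorem is due to Klyachko \cite{Kly98} and to Knutson and
Tao \cite{KT}; see \cite{Ful} for the case of several summands.

\begin{thm}
\label{thm:horn}Let $\tau(1),\dots,\tau(m)$ be partitions. A partition
belongs to the set $\LR(\tau(1),\dots,\tau(m))$ if and only if it
belongs to $\Horn(\tau(1),\dots,\tau(m))$.
\end{thm}
Both sets vary in a Lipschitz manner with their arguments.

\begin{lem}
\label{lem:lipschitz}Fix $\sigma(1),\dots,\sigma(m)\in\cD$.
\begin{enumerate}
\item Let $X_{1},\dots,X_{m}$ be positive semidefinite $N\times N$ matrices,
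where $N\ge\ell(\sigma(s))$ for all $s$. There are positive semidefinite
$N\times N$ matrices $Y_{s}$ such that $\Lambda(Y_{s})=\sigma(s)$
and
\[
\Big\|\Lambda\Big(\sum_{s}Y_{s}\Big)-\Lambda\Big(\sum_{s}X_{s}\Big)\Big\|\le\sum_{s}\|\sigma(s)-\Lambda(X_{s})\|.
\]
\item If the $\sigma(s)$ are partitions and $\lambda\in\LR(\tau(1),\dots,\tau(m))$,
then there is $\theta\in\LR(\sigma(1),\dots,\sigma(m))$ with $\|\theta-\lambda\|\le\sum_{s}\|\sigma(s)-\tau(s)\|$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), give $Y_{s}$ the same ordered basis of eigenvectors as $X_{s}$.
The trace norm of $Y_{s}-X_{s}$ is then $\|\sigma(s)-\Lambda(X_{s})\|$.
Now use Lidskii's theorem \cite{Bha}, by which $\|\Lambda(Y)-\Lambda(X)\|$
never exceeds the trace norm of $Y-X$.

For (2), we can pass from $\tau(s)$ to $\tau(s)\cap\sigma(s)$, and
then to $\sigma(s)$, one box at a time. Thus we may suppose that
$\sigma(1)$ and $\tau(1)$ differ by one box, and that the other
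partitions agree. Let $P_{\sigma}$ and $P_{\tau}$ be the two products
of Schur functions, viewed as characters of symmetric groups. If $\sigma(1)\supset\tau(1)$,
the restriction of $P_{\sigma}$ to the next smaller symmetric group
contains $P_{\tau}$. If $\sigma(1)\subset\tau(1)$, the character
induced from $P_{\sigma}$ to the next larger symmetric group contains
$P_{\tau}$. In either case, some constituent of $P_{\sigma}$ differs
from $\lambda$ by one box.
\end{proof}
The last result of this section allows us to return from matrices
to partitions. It is a special case of \cite[Proposition 3.2]{BLT}.

\begin{prop}
\label{prop:round}Let $Y_{1},\dots,Y_{m}$ be positive semidefinite
$N\times N$ matrices whose spectra $\tau(s)=\Lambda(Y_{s})$ are partitions,
and set $\beta=\Lambda(Y_{1}+\cdots+Y_{m})$. There is $\theta\in\LR(\tau(1),\dots,\tau(m))$
such that $\lfloor\beta_{i}\rfloor\le\theta_{i}\le\lceil\beta_{i}\rceil$
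for all $i$. In particular, $\ell(\theta)\le N$ and $\|\theta-\beta\|\le N$.
\end{prop}
\begin{proof}
When the spectra of the summands are held fixed, the result quoted
from \cite{BLT} reads as follows. Suppose that $\beta',\beta''\in\mathbb{Z}^{N}$
are nonincreasing, and that
\[
\sum_{i\in I}\beta'_{i}\le\sum_{s}\sum_{j\in J_{s}}\tau(s)_{j},\qquad\sum_{i\in[N]\setminus I}\beta''_{i}\ge\sum_{s}\sum_{j\in[N]\setminus J_{s}}\tau(s)_{j}
\]
for every tuple $(I,J_{1},\dots,J_{m})$ of subsets of $[N]$ in Horn's
list, the empty and the full tuple included. Then there are Hermitian
$N\times N$ matrices with spectra $\tau(s)$ whose sum has integer
eigenvalues, the $i$th of which lies between $\beta'_{i}$ and $\beta''_{i}$.

The vector $\beta$ satisfies Horn's inequalities and the trace identity,
so it satisfies both systems. We may therefore take $\beta'_{i}=\lfloor\beta_{i}\rfloor$
and $\beta''_{i}=\lceil\beta_{i}\rceil$. The integer spectrum $\theta$
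obtained in this way belongs to $\LR(\tau(1),\dots,\tau(m))$ by Theorem
\ref{thm:horn}.
\end{proof}

\section{A Splitting Result}

Consider $\alpha\in\cD$ and integers $0\le c_{1}\le\cdots\le c_{r-1}$,
which we call \emph{cuts}. With $c_{0}=0$ and $c_{r}=\infty$, they
divide $\alpha$ into \emph{bands}
\[
\alpha\band{x}=(\alpha_{i})_{c_{x-1}<i\le c_{x}},\qquad x\in[r],
\]
each of which is regarded as an element of $\cD$. The \emph{cost}
of a cut $c$ is the number $c\,\alpha_{c+1}$. Any long range of indices
contains a cut of small cost.

\begin{lem}
\label{lem:cut}Let $\alpha\in\cD$, and let $0<u<v$ be real numbers.
There is an integer $c\ge0$ such that $u-1\le c<v$,
\[
\alpha_{c+1}\le\frac{|\alpha|}{u},\qquad\text{and}\qquad c\,\alpha_{c+1}\le\frac{|\alpha|}{\log(v/u)}.
\]
\end{lem}
\begin{proof}
Since $\int_{u}^{v}\alpha_{\lceil t\rceil}\,dt\le|\alpha|$, there
is $t\in[u,v]$ for which $t\,\alpha_{\lceil t\rceil}\le|\alpha|/\log(v/u)$.
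Take $c=\lceil t\rceil-1$, and note that $c<t\le c+1$ and $(c+1)\alpha_{c+1}\le|\alpha|$.
\end{proof}
When the cost is small, all ways of adding the bands give nearly the
same result.

\begin{lem}
\label{lem:reassemble}Let $\alpha\in\cD$ be divided into $r$ bands
by cuts of total cost $\gamma$. If $\theta(1),\dots,\theta(r)\in\cD$
and $\beta\in\Horn(\theta(1),\dots,\theta(r))$, then
\[
\|\beta-\alpha\|\le2\gamma+\sum_{x=1}^{r}\|\theta(x)-\alpha\band{x}\|.
\]
\end{lem}
\begin{proof}
The matrices involved can be enlarged by zero rows and columns. By
Lemma \ref{lem:lipschitz}(1), it is then enough to treat the case
where $\beta=\Lambda(X_{1}+\cdots+X_{r})$ and $\Lambda(X_{x})=\alpha\band{x}$.
The case $r=1$ is trivial. Let $r=2$, and write $c=c_{1}$. The matrix
$X_{1}$ has rank at most $c$, and $X_{2}$ has norm $\alpha_{c+1}$.
Weyl's inequalities give
\[
\beta_{i}\le\alpha_{i}+\alpha_{c+1}\quad(i\le c),\qquad\beta_{i}\le\alpha_{i}\quad(i>c).
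\]
Because $|\beta|=|\alpha|$, we have $\|\beta-\alpha\|=2\sum_{i}(\beta_{i}-\alpha_{i})_{+}\le2c\,\alpha_{c+1}$.

For $r>2$, let $\widetilde{\alpha}=(\alpha_{i})_{i>c_{1}}$. The cuts
$c_{x}-c_{1}$, $2\le x<r$, divide $\widetilde{\alpha}$ into the
bands $\alpha\band{2},\dots,\alpha\band{r}$, at a total cost of at
most $\gamma-c_{1}\alpha_{c_{1}+1}$. By induction,
\[
\|\Lambda(X_{2}+\cdots+X_{r})-\widetilde{\alpha}\|\le2(\gamma-c_{1}\alpha_{c_{1}+1}).
\]
It remains to apply the lemma for two bands, with the single cut $c_{1}$,
to the matrices $X_{1}$ and $X_{2}+\cdots+X_{r}$.
\end{proof}
On the side of representations, the splitting corresponds to a classical
branching identity. We index blocks by $s=(s_{1},s_{2},s_{3})\in[r]^{3}$.

\begin{lem}
\label{lem:levi}Let $\theta^{(k)}(x)$, $k\in[3]$, $x\in[r]$, be
partitions. Each of the following statements implies the other.
\begin{enumerate}
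\item There is $\bk\in\cK$ such that $\kappa^{(k)}\in\LR(\theta^{(k)}(1),\dots,\theta^{(k)}(r))$
for all $k$.
\item There are $\bk(s)\in\cK$, $s\in[r]^{3}$, such that $\theta^{(k)}(x)\in\LR(\kappa^{(k)}(s):s_{k}=x)$
for all $k$ and $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose complex vector spaces $V_{x}^{(k)}$ whose dimensions exceed
the total size of the given partitions, and set $V^{(k)}=\bigoplus_{x}V_{x}^{(k)}$.
Writing $\mathbb{S}_{\lambda}$ for the Schur functors, we have by Schur-Weyl
duality
\begin{equation}
\Sym(V^{(1)}\otimes V^{(2)}\otimes V^{(3)})=\bigoplus_{\bk}\Big(\bigotimes_{k=1}^{3}\mathbb{S}_{\kappa^{(k)}}V^{(k)}\Big)^{\oplus g(\bk)}.\label{eq:schur-weyl}
\end{equation}
Consider the irreducible representation $W=\bigotimes_{k,x}\mathbb{S}_{\theta^{(k)}(x)}V_{x}^{(k)}$
of the group $\prod_{k,x}GL(V_{x}^{(k)})$. The restriction of a Schur
functor to a block diagonal subgroup is governed by the Littlewood-Richardson
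coefficients. Hence $W$ occurs in (\ref{eq:schur-weyl}) exactly when
(1) holds. The same symmetric algebra is isomorphic to
\[
\bigotimes_{s\in[r]^{3}}\Sym(V_{s_{1}}^{(1)}\otimes V_{s_{2}}^{(2)}\otimes V_{s_{3}}^{(3)}).
\]
Decompose each factor as in (\ref{eq:schur-weyl}), and multiply the
Schur functors belonging to the same space $V_{x}^{(k)}$. We see that
$W$ occurs exactly when (2) holds.
\end{proof}
We can now compare $D(\ba)$ with the corresponding quantities for
eight smaller triples. These enter the estimate with coefficient one,
which is what permits an unbounded number of iterations.

\begin{prop}
\label{prop:split}Let $\ba\in\cC$. For each $k$, divide $\alpha^{(k)}$
into two bands by a cut $c_{k}\le\ell_{k}(\ba)$, and let $\gamma$
be the sum of the three costs. There are triples $\ba(s)\in\cC$, $s\in[2]^{3}$,
such that
\begin{enumerate}
\item $\sum_{s}|\ba(s)|=|\ba|$;
\item $\alpha^{(k)}(s)\le\alpha^{(k)}\band{s_{k}}$ entrywise, for all $k$
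and $s$;
\item $D(\ba)\le\sum_{s}D(\ba(s))+2\gamma+3w(\ba)$.
\end{enumerate}
\end{prop}
\begin{proof}
Realize $\ba$ by a vector $\psi\in V^{(1)}\otimes V^{(2)}\otimes V^{(3)}$,
where $V^{(k)}=\mathbb{C}^{\ell_{k}(\ba)}$ and each $\rho_{k}(\psi)$
is diagonal with nonincreasing entries. Let $V_{1}^{(k)}$ be spanned
by the first $c_{k}$ basis vectors, and $V_{2}^{(k)}$ by the others.
Denote by $\psi(s)$ the component of $\psi$ in $V_{s_{1}}^{(1)}\otimes V_{s_{2}}^{(2)}\otimes V_{s_{3}}^{(3)}$,
and by $\ba(s)$ the triple of spectra of its marginals. Property (1)
is clear. Formula (\ref{eq:marginal}) shows that the diagonal block
of $\rho_{k}(\psi)$ on $V_{x}^{(k)}$ equals
\begin{equation}
\sum_{s:\,s_{k}=x}\rho_{k}(\psi(s)).\label{eq:block}
\end{equation}
This block has spectrum $\alpha^{(k)}\band{x}$. Its summands are positive
semidefinite, and (2) follows.

Choose triples $\bk(s)\in\cK$ which attain the minima $D(\ba(s))$.
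Then $\ell_{k}(\bk(s))\le\dim V_{s_{k}}^{(k)}$. Fix $k$ and $x$. Use
Lemma \ref{lem:lipschitz}(1) to replace the four summands in (\ref{eq:block})
by matrices on $V_{x}^{(k)}$ with spectra $\kappa^{(k)}(s)$, and then
apply Proposition \ref{prop:round}. We obtain a partition $\theta^{(k)}(x)\in\LR(\kappa^{(k)}(s):s_{k}=x)$,
of length at most $\dim V_{x}^{(k)}$, such that
\[
\|\theta^{(k)}(x)-\alpha^{(k)}\band{x}\|\le\dim V_{x}^{(k)}+\sum_{s:\,s_{k}=x}\|\kappa^{(k)}(s)-\alpha^{(k)}(s)\|.
\]
By Lemma \ref{lem:levi}, there is $\bk\in\cK$ with $\kappa^{(k)}\in\LR(\theta^{(k)}(1),\theta^{(k)}(2))$
for all $k$. In particular, $\ell_{k}(\bk)\le\dim V^{(k)}=\ell_{k}(\ba)$.
We do not know which elements of these three sets occur in $\bk$,
but Theorem \ref{thm:horn} shows that Lemma \ref{lem:reassemble}
applies to all of them. Summing over $k$, we find
\[
\|\bk-\ba\|\le2\gamma+\sum_{k=1}^{3}\ell_{k}(\ba)+\sum_{s}D(\ba(s)).
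\]
Now (3) follows from (\ref{eq:rank}).
\end{proof}

\section{Approximation by Kronecker Triples}

For a triple $\ba$, let
\[
b(\ba)=\max_{k}\ \ell_{k}(\ba)\,\alpha_{1}^{(k)}
\]
be the largest area of the three bounding rectangles. The ratio $b(\ba)/|\ba|$
is the \emph{spread} of $\ba$. We estimate $D(\ba)$ first when the
spread is bounded, then with a logarithmic dependence on the spread,
and finally with no dependence on it.

It will help to view a nonzero $\alpha\in\cD$ as the nonincreasing
probability density $f_{\alpha}(t)=\alpha_{\lceil t\rceil}/|\alpha|$
on $(0,\infty)$. The $L^{1}$ distance between two such densities
is the distance between the normalized sequences. For $a>0$, the dilation
$(T_{a}f)(t)=a^{-1}f(t/a)$ is an isometry of $L^{1}$, and $T_{a}T_{a'}=T_{aa'}$.
Every nonincreasing probability density $f$ satisfies
\begin{equation}
\|T_{a}f-T_{a'}f\|_{1}\le2|\log(a/a')|.\label{eq:dilation}
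\end{equation}
Indeed, we may assume that $a\ge a'=1$. Then $T_{a}f\ge f/a$, and
hence the integral of $(f-T_{a}f)_{+}$ is at most $1-1/a\le\log a$.

\begin{prop}
\label{prop:bounded}For every $S\ge1$ and $\varepsilon>0$ there
is a constant $K$ such that
\[
D(\ba)\le\varepsilon|\ba|+Kw(\ba)
\]
for all $\ba\in\cC$ with $b(\ba)\le S|\ba|$.
\end{prop}
\begin{proof}
Suppose not. Then there are nonzero triples $\ba(j)\in\cC$, of spread
at most $S$, such that
\begin{equation}
D(\ba(j))>\varepsilon n_{j}+jw_{j},\label{eq:counter}
\end{equation}
where $n_{j}=|\ba(j)|$ and $w_{j}=w(\ba(j))$. Since $D(\ba(j))\le3n_{j}$,
we have $n_{j}/w_{j}\to\infty$. We will approximate one term of this
sequence by a Kronecker triple, and show that inflations of that triple
approximate all sufficiently late terms.

Write $\ell_{kj}=\ell_{k}(\ba(j))$, and let $f_{kj}$ be the density
associated with $\alpha^{(k)}(j)$. The functions $\varphi_{kj}=T_{1/\ell_{kj}}f_{kj}$
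are nonincreasing, supported in $(0,1]$, and bounded by $S$. By Helly's
selection theorem we may assume that they converge in $L^{1}$ for
each $k$. The numbers $q_{kj}=w_{j}/\ell_{kj}$ are at least one by
(\ref{eq:rank}), and
\[
\ell_{1j}=q_{2j}q_{3j},\quad\ell_{2j}=q_{1j}q_{3j},\quad\ell_{3j}=q_{1j}q_{2j},\quad w_{j}=q_{1j}q_{2j}q_{3j}.
\]
Passing to a further subsequence, we assume that each $q_{kj}$ has
a limit in $[1,\infty]$. Let $U\subset[3]$ be the set of those $k$
for which the limit is infinite. If neither of the two indices different
from $k$ belongs to $U$, then the integers $\ell_{kj}$ have a finite
limit, and we may assume that they do not depend on $j$.

Set $\delta=\varepsilon/31$. Fix an index $i$ so large that, for all
$j\ge i$,
\[
\|\varphi_{kj}-\varphi_{ki}\|_{1}<\delta\quad(k\in[3]),\qquad|\log(q_{kj}/q_{ki})|<\delta\quad(k\notin U).
\]
Theorem \ref{thm:known}(2) provides a nonzero $\bk\in\cK$ such that
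$\ell_{k}(\bk)\le\ell_{ki}$ and $\|f_{\kappa^{(k)}}-f_{ki}\|_{1}<\delta$
for all $k$. From now on $i$ and $\bk$ are fixed, and $j$ is large.
Define
\[
p_{kj}=\begin{cases}
\lfloor e^{-\delta}q_{kj}/q_{ki}\rfloor & \text{if }k\in U,\\
1 & \text{if }k\notin U,
\end{cases}\qquad a_{kj}=\frac{p_{1j}p_{2j}p_{3j}}{p_{kj}}.
\]
The number $\log(p_{kj}q_{ki}/q_{kj})$ lies in $[-2\delta,-\delta]$
if $k\in U$, and in $[-\delta,\delta]$ otherwise. We claim that
\begin{equation}
-4\delta\le\log\frac{a_{kj}\ell_{ki}}{\ell_{kj}}\le0,\qquad k=1,2,3.\label{eq:fit}
\end{equation}
This logarithm is the sum of the numbers just considered, taken over
the two indices different from $k$. That proves the claim when at
least one of the two indices is in $U$. In the remaining case $a_{kj}=1$
and $\ell_{ki}=\ell_{kj}$.

Since $p_{kj}\le q_{kj}$, we have $p_{1j}p_{2j}p_{3j}\le w_{j}$, and
therefore
\[
m_{j}=\left\lfloor \frac{n_{j}}{p_{1j}p_{2j}p_{3j}|\bk|}\right\rfloor \to\infty.
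\]
Let $\bk(j)\in\cK$ be obtained from $\bk$ by Lemma \ref{lem:inflate},
with parameters $m_{j},p_{1j},p_{2j},p_{3j}$. Its size is $n_{j}-o(n_{j})$,
and $\ell_{k}(\bk(j))\le a_{kj}\ell_{ki}\le\ell_{kj}$ by (\ref{eq:fit}).
The density of its $k$th component is $T_{a_{kj}}f_{\kappa^{(k)}}$.
Using (\ref{eq:dilation}) and (\ref{eq:fit}), we get
\[
\|T_{a_{kj}}f_{\kappa^{(k)}}-f_{kj}\|_{1}\le\delta+\|T_{a_{kj}\ell_{ki}}\varphi_{ki}-T_{\ell_{kj}}\varphi_{kj}\|_{1}\le\delta+8\delta+\delta.
\]
Consequently $D(\ba(j))\le\|\bk(j)-\ba(j)\|\le30\delta n_{j}+o(n_{j})$,
which contradicts (\ref{eq:counter}).
\end{proof}
To control the dependence on $S$, we cut each component near the middle
of its range of scales.

\begin{prop}
\label{prop:log}For every $\varepsilon>0$ there is a constant $K$
such that
\[
D(\ba)\le\varepsilon|\ba|+K(\log S)^{8}w(\ba)
\]
whenever $\ba\in\cC$, $S\ge e$, and $b(\ba)\le S|\ba|$.
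\end{prop}
\begin{proof}
Given $S_{0}\ge e$, define
\[
S_{j}=S_{j-1}^{4/3},\qquad\eta_{j}=24S_{j}^{-1/12}+\frac{18}{\log S_{j}},\qquad j\ge1.
\]
Choose $S_{0}$ so large that $\sum_{j}\eta_{j}\le\varepsilon/2$, and
put $\varepsilon_{j}=\varepsilon/2+\eta_{1}+\cdots+\eta_{j}$. Let $K_{0}\ge3$
be a constant given by Proposition \ref{prop:bounded} for $S_{0}$
and $\varepsilon/2$. We show by induction on $j$ that
\begin{equation}
D(\ba)\le\varepsilon_{j}|\ba|+9^{j}K_{0}w(\ba)\quad\text{if }\ba\in\cC\text{ and }b(\ba)\le S_{j}|\ba|.\label{eq:induction}
\end{equation}
This holds for $j=0$. Let $j\ge1$ and $n=|\ba|>0$. Cut $\alpha^{(k)}$
according to Lemma \ref{lem:cut}, with
\[
u=S_{j}^{-2/3}\ell_{k}(\ba),\qquad v=S_{j}^{-1/3}\ell_{k}(\ba).
\]
The total cost is $\gamma\le9n/\log S_{j}$. The bounding rectangle
of the first band has area at most $v\alpha_{1}^{(k)}\le S_{j}^{2/3}n$,
and that of the second band has area at most $\ell_{k}(\ba)n/u=S_{j}^{2/3}n$.
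The triples of Proposition \ref{prop:split} therefore satisfy $b(\ba(s))\le S_{j}^{2/3}n$
and $w(\ba(s))\le w(\ba)$.

If $|\ba(s)|\ge S_{j}^{-1/12}n$, the spread of $\ba(s)$ is at most
$S_{j}^{3/4}=S_{j-1}$, and the inductive hypothesis applies to it.
Otherwise $D(\ba(s))\le3S_{j}^{-1/12}n$. Proposition \ref{prop:split}
now gives
\[
D(\ba)\le\varepsilon_{j-1}n+8\cdot9^{j-1}K_{0}w(\ba)+24S_{j}^{-1/12}n+\frac{18n}{\log S_{j}}+3w(\ba),
\]
and (\ref{eq:induction}) follows.

Given $S\ge e$, apply (\ref{eq:induction}) with the least $j$ for
which $S_{j}\ge S$. If $j\ge1$, then $(4/3)^{j-1}\le\log S_{j-1}<\log S$.
Since $9<(4/3)^{8}$, we have $9^{j}\le9(\log S)^{8}$, and this is also
true for $j=0$. Thus $K=9K_{0}$ has the required property.
\end{proof}
The logarithm is removed by a second iteration, in which the cuts are
placed near the last rows. One of the eight blocks then has small spread
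or small size, while $w$ decreases sharply for the other seven. This
yields our main estimate.

\begin{thm}
\label{thm:main}For every $\varepsilon>0$ there is a constant $K$
such that
\[
D(\ba)\le\varepsilon|\ba|+Kw(\ba)\quad\text{for all }\ba\in\cC.
\]
\end{thm}
\begin{proof}
Let $K_{1}$ be the constant of Proposition \ref{prop:log} for $\varepsilon/2$,
and set
\[
E(\ba)=D(\ba)-\frac{\varepsilon}{2}|\ba|.
\]
We first describe one step of the iteration. Take $\ba\in\cC$ with
$n=|\ba|>0$, and a number $R\ge e$. Cut $\alpha^{(k)}$ according to
Lemma \ref{lem:cut} with $u=\ell_{k}(\ba)/R^{2}$ and $v=\ell_{k}(\ba)/R$.
The total cost is $\gamma\le3n/\log R$. Let $\ba(s)$ be the triples
of Proposition \ref{prop:split}, and write $s_{*}=(2,2,2)$.

If $s\ne s_{*}$, then $s_{k}=1$ for some $k$, and $\ell_{k}(\ba(s))\le\ell_{k}(\ba)/R$
for this $k$. Hence
\begin{equation}
\sum_{s\ne s_{*}}w(\ba(s))\le7R^{-1/2}w(\ba).\label{eq:shrink}
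\end{equation}
For the remaining block we have $b(\ba(s_{*}))\le R^{2}n$. If $|\ba(s_{*})|\ge n/R$,
Proposition \ref{prop:log} applies to it with $S=R^{3}$. If not, then
$D(\ba(s_{*}))\le3n/R$. In both cases
\[
E(\ba(s_{*}))\le\frac{3n}{R}+K_{1}(3\log R)^{8}w(\ba).
\]
Parts (1) and (3) of Proposition \ref{prop:split} now imply
\begin{equation}
E(\ba)\le\sum_{s\ne s_{*}}E(\ba(s))+A(R)|\ba|+B(R)w(\ba),\label{eq:step}
\end{equation}
where
\[
A(R)=\frac{6}{\log R}+\frac{3}{R},\qquad B(R)=K_{1}(3\log R)^{8}+3.
\]

Define $R_{j+1}=R_{j}^{2}$, with $R_{0}\ge196$ so large that $\sum_{j\ge0}A(R_{j})\le\varepsilon/2$.
Given a nonzero $\ba\in\cC$, let the family $\mathcal{A}_{0}$ consist
of $\ba$ alone. To form $\mathcal{A}_{j+1}$, perform the step above
with $R=R_{j}$ on every member of $\mathcal{A}_{j}$, and collect, with
multiplicities, the nonzero triples corresponding to $s\ne s_{*}$.
The sum of the sizes in each family is at most $|\ba|$. Let $W_{j}$
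be the sum of $w$ over $\mathcal{A}_{j}$. By (\ref{eq:shrink}),
\[
W_{j+1}\le7R_{j}^{-1/2}W_{j}\le W_{j}/2.
\]
A nonzero triple has $w\ge1$, so the families are eventually empty.
We also see that $W_{j}\le7R_{j-1}^{-1/2}W_{0}=7R_{j}^{-1/4}w(\ba)$
for $j\ge1$. Adding the inequalities (\ref{eq:step}) over all the
families, we obtain
\[
E(\ba)\le\frac{\varepsilon}{2}|\ba|+\Big(B(R_{0})+7\sum_{j\ge1}R_{j}^{-1/4}B(R_{j})\Big)w(\ba).
\]
The series converges, and the coefficient of $w(\ba)$ depends only
on $\varepsilon$.
\end{proof}
\begin{cor}
\label{cor:upper}For every $\varepsilon>0$ there is a constant $K$
such that
\[
h_{n}(d)\le\varepsilon+K\frac{\sqrt{d_{1}d_{2}d_{3}}}{n}
\]
for all formats $d$ and all $n\ge1$.
\end{cor}
\begin{proof}
Let $\ba\in\Delta(d)$, and let $\bk$ attain the minimum $D(n\ba)$.
Then $\bk$ has format $d$, and its size differs from $n$ by at most
$D(n\ba)/3$. We can make the size equal to $n$ by adding a multiple
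of $\be$, or by deleting boxes as in Lemma \ref{lem:restrict}. The
new Kronecker triple still has format $d$, and its distance to $n\ba$
is at most $2D(n\ba)$. Apply Theorem \ref{thm:main} with $\varepsilon/2$.
\end{proof}
\begin{proof}
[Proof of Theorem \ref{thm:saturation}]The triple $\bl=(\lambda,\mu,\nu)$
belongs to $\cC$ by Theorem \ref{thm:known}(1). Hence there is $\bk\in\cK$
with $\|\bk-\bl\|\le\varepsilon n+Kw(\bl)$. For $k=1,2,3$ in turn,
use Lemma \ref{lem:restrict} to replace the $k$th component by its
intersection with $\lambda^{(k)}$. We arrive at a Kronecker triple
contained in $\bl$, whose size is at least
\[
|\bk|-\sum_{k}|\kappa^{(k)}\setminus\lambda^{(k)}|\ge n-|\lambda^{(1)}\setminus\kappa^{(1)}|-\sum_{k}|\kappa^{(k)}\setminus\lambda^{(k)}|\ge n-\|\bk-\bl\|.\qedhere
\]
\end{proof}

\section{Partitions of Unrestricted Length}

When $w(\bl)$ is comparable with $|\bl|$, or larger, membership in
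$\cC$ no longer implies proximity to $\cK$. Further necessary conditions
come from transposition. Call a triple of partitions \emph{admissible}
if it belongs to $\cC$, and so do the three triples obtained from
it by transposing two components. Admissibility is expressed by four
systems of Klyachko's inequalities, and every Kronecker triple is admissible.
The converse holds up to $o(n)$ boxes when the bounding rectangles
have area $o(n^{4/3})$.

\begin{prop}
\label{prop:admissible}For every $\varepsilon>0$ there is a constant
$K$ such that every admissible triple $\bt$ lies within distance $\varepsilon|\bt|+Kb(\bt)^{3/4}$
of $\cK$.
\end{prop}
\begin{proof}
Each component is transposed in exactly two of the four triples in
the definition. The product of the four values of $w$ is therefore
$\prod_{k}\ell_{k}(\bt)\tau_{1}^{(k)}\le b(\bt)^{3}$. Apply Theorem
\ref{thm:main} to the triple for which $w$ is smallest, and transpose
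back. This last operation preserves both $\cK$ and distances.
\end{proof}
An arbitrary diagram can be divided into four bands which satisfy this
restriction on the area. For every partition $\lambda$ of an integer
$n\ge2$, fix cuts $c_{1},c_{2},c_{3}$ by applying Lemma \ref{lem:cut}
with
\[
u=n^{x/4-1/40},\qquad v=n^{x/4+1/40},\qquad x=1,2,3.
\]
Then $c_{1}\le c_{2}\le c_{3}$, and the total cost is at most $60n/\log n$.
The band $\lambda\band{x}$, $x\in[4]$, has at most $n^{x/4+1/40}$
rows, each of length at most $n^{1-(x-1)/4+1/40}$. Its bounding rectangle
thus has area at most $n^{13/10}$.

A \emph{resolution} of a triple $\bl$ of partitions of $n$ is a family
of admissible triples $\bt(s)$, $s\in[4]^{3}$, some of which may be
zero, such that
\[
\lambda^{(k)}\band{x}\in\LR(\tau^{(k)}(s):s_{k}=x),\qquad k\in[3],\quad x\in[4].
\]
By Theorem \ref{thm:horn}, these twelve conditions amount to Horn's
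inequalities and the trace identities. The definition of a resolution
therefore involves no Kronecker coefficients.

\begin{thm}
\label{thm:general}Every Kronecker triple of size at least two has
a resolution. Conversely, for every $\varepsilon>0$ there is $n_{0}$
such that any triple of partitions of $n\ge n_{0}$ which has a resolution
lies within distance $\varepsilon n$ of $\cK$.
\end{thm}
\begin{proof}
A diagonal matrix is the sum of its diagonal blocks, so every partition
$\lambda$ belongs to $\LR(\lambda\band{1},\dots,\lambda\band{4})$ by
Theorem \ref{thm:horn}. If $\bl\in\cK$, Lemma \ref{lem:levi} then
provides a resolution consisting of Kronecker triples.

Conversely, let $\bt(s)$ be a resolution of $\bl$. We have $\sum_{s}|\bt(s)|=n$.
Also $\tau^{(k)}(s)\subset\lambda^{(k)}\band{s_{k}}$, so that $b(\bt(s))\le n^{13/10}$.
By Proposition \ref{prop:admissible}, there are $\bk(s)\in\cK$ with
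\[
\sum_{s}\|\bk(s)-\bt(s)\|\le\frac{\varepsilon}{2}n+64Kn^{39/40},
\]
where $K$ depends only on $\varepsilon$. Lemma \ref{lem:lipschitz}(2)
gives partitions $\theta^{(k)}(x)\in\LR(\kappa^{(k)}(s):s_{k}=x)$ for
which $\sum_{k,x}\|\theta^{(k)}(x)-\lambda^{(k)}\band{x}\|$ obeys the
same bound. Let $\bk\in\cK$ be a triple associated with these partitions
by Lemma \ref{lem:levi}. Applying Lemma \ref{lem:reassemble} to each
component, we conclude that
\[
\|\bk-\bl\|\le\frac{\varepsilon}{2}n+64Kn^{39/40}+\frac{360n}{\log n}.
\]
This is at most $\varepsilon n$ for large $n$.
\end{proof}
Thus the Kronecker triples and the triples which have a resolution
form the same set, up to changes of $o(n)$ boxes.

\section{Lower Estimates, an Example}

Two obstructions account for the term $Kw(\ba)$ in Theorem \ref{thm:main}.
The first is that row lengths are integers. The second is a theorem
of A. Berele and A. Regev \cite{BR}. Denote by $\Gamma(a,b)$ the hook
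consisting of all boxes in the first $a$ rows or in the first $b$
columns. Their theorem states that if $\bk\in\cK$, $\kappa^{(2)}\subset\Gamma(a,b)$,
and $\kappa^{(3)}\subset\Gamma(a',b')$, then
\[
\kappa^{(1)}\subset\Gamma(aa'+bb',\,ab'+a'b).
\]
We need a version of this fact which tolerates errors.

\begin{lem}
\label{lem:hook}Let $\bl$ be a triple of partitions such that $\lambda^{(2)}\subset\Gamma(a,b)$
and $\lambda^{(3)}\subset\Gamma(a',b')$, and set $\Gamma=\Gamma(aa'+bb',ab'+a'b)$.
Then $\|\bl-\bk\|\ge|\lambda^{(1)}\setminus\Gamma|$ for every $\bk\in\cK$.
\end{lem}
\begin{proof}
Set $e_{k}=\|\lambda^{(k)}-\kappa^{(k)}\|$. Use Lemma \ref{lem:restrict}
twice, first to intersect the second component of $\bk$ with $\Gamma(a,b)$,
and then to intersect the third with $\Gamma(a',b')$. At most $e_{2}+e_{3}$
boxes are removed from the first component, and what remains is contained
in $\Gamma$. Hence $|\lambda^{(1)}\setminus\Gamma|\le e_{1}+e_{2}+e_{3}$.
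\end{proof}
\begin{prop}
\label{prop:lower}For every reduced format $d$ and every $n\ge1$,
\[
h_{n}(d)\ge2^{-14}\min\left\{ 1,\frac{\sqrt{d_{1}d_{2}d_{3}}}{n}\right\} .
\]
\end{prop}
\begin{proof}
Write $w=\sqrt{d_{1}d_{2}d_{3}}$ and $M=\min\{n,w\}$. It suffices to
find a point of $n\Delta(d)$ whose distance to $\cK$ is at least $2^{-14}M$.

Since $d_{3}\le d_{1}d_{2}$, there is a unit vector whose third marginal
is $1/d_{3}$ times the identity. Let $\bb\in\Delta(d)$ be its triple
of spectra, and put $m=\min\{n,d_{3}\}/2$. By convexity, $m\bb+(n-m)\be$
belongs to $n\Delta(d)$. Its third component has $d_{3}-1$ entries
equal to $m/d_{3}\le1/2$. Its distance to any triple of partitions
is therefore at least
\[
\frac{(d_{3}-1)m}{d_{3}}\ge\frac{\min\{n,d_{3}\}}{4}.
\]
This proves the proposition when $w<16d_{3}$, and also when $M<2^{12}$.

Assume now that $w\ge16d_{3}$ and $M\ge2^{12}$. The numbers $q_{k}=w/d_{k}$
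satisfy $q_{1}\ge q_{2}\ge q_{3}\ge16$ and $q_{1}q_{2}q_{3}=w$. By
continuity, there is $t\ge16$ such that the numbers $x_{k}=\min\{q_{k},t\}$
have product $M$. Set
\[
r_{1}=\lfloor x_{1}/2\rfloor,\qquad r_{2}=\lfloor x_{2}/16\rfloor,\qquad r_{3}=\lfloor x_{3}/16\rfloor,\qquad P=r_{1}r_{2}r_{3}.
\]
We have $r_{1}\ge x_{1}/4\ge2(r_{2}+r_{3})$, and $r_{k}\ge x_{k}/32$
for $k=2,3$. Hence $2^{-12}M\le P\le n/4$. Let $\tau^{(k)}$ be the
rectangle with $4P/r_{k}$ rows of length $r_{k}$. The triple $\bt$
has format $d$ because $2r_{k}\le q_{k}$. Moreover, $2\bt$ is obtained
from $\be$ by Lemma \ref{lem:inflate} with $p_{k}=2r_{k}$ and $m=1$.
Therefore the triple
\[
\bl=\bt+(n-4P)\be
\]
satisfies $2\bl\in\cK$, and it belongs to $n\Delta(d)$. Its second
and third components lie in $\Gamma(1,r_{2})$ and $\Gamma(1,r_{3})$,
respectively. The number of boxes of $\lambda^{(1)}$ outside $\Gamma(1+r_{2}r_{3},r_{2}+r_{3})$
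is
\[
(3r_{2}r_{3}-1)(r_{1}-r_{2}-r_{3})\ge P.
\]
By Lemma \ref{lem:hook}, the distance from $\bl$ to $\cK$ is at least
$P\ge2^{-12}M$.
\end{proof}
Theorem \ref{thm:threshold} is now proved. Corollary \ref{cor:upper}
gives $(2)\Rightarrow(1)$, and Proposition \ref{prop:lower} gives
$(1)\Rightarrow(2)$.

The simplest instance of the last construction already shows both sides
of the threshold. Fix $r\ge1$, let $\lambda$ be the rectangle with
$4r^{2}$ rows of length $4r$, and let $\mu=\nu$ be the rectangle with
$16r^{2}$ rows of length $r$. Here $n=16r^{3}$ and
\[
\sqrt{\ell(\lambda)\ell(\mu)\ell(\nu)}=2n.
\]
We have $g(2\lambda,2\mu,2\nu)>0$, although every Kronecker triple is
at distance at least $n/4$ from $(\lambda,\mu,\nu)$. This justifies
the remark made after Theorem \ref{thm:saturation}.

Proposition \ref{prop:lower} and Corollary \ref{cor:upper} locate
the threshold, but they leave a gap as to the rate of convergence beyond
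it. We do not know whether Theorem \ref{thm:main} remains true with
$\varepsilon=0$. If it does, then $h_{n}(d)$ is comparable with $\min\{1,\sqrt{d_{1}d_{2}d_{3}}/n\}$
for all $n$ and all reduced formats.

\end{document}
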